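\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Pa}{\mathbb P}
\newcommand{\Ea}{\mathbb E}
\newcommand{\Em}{\mathbf E}
\newcommand{\Nb}{\mathcal N}
\newcommand{\Sc}{\mathcal S}
\newcommand{\one}{\mathbf 1}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{exmp}{Example}
\newtheorem*{rem}{Remark}
\theoremstyle{definition}
\newtheorem{question}{Question}

\begin{document}

\title{A Short Proof of the Rare Anomaly Theorem for Random Walks in Random Environments}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider a random walk in an i.i.d.\ environment on $\Z^d$, $d\geq2$, whose sites are either ``blue'' and uniformly elliptic, or ``red'' and uniformly elliptic in only two fixed orthogonal directions. Slonim proved that when red sites are rare enough, bounds on the drift at blue sites hold, up to a small error, for the limiting velocity. We give a short proof of this theorem. A one-step identity for the Green's function takes the place of the original coupling, and an induction based on a union bound over three sites takes the place of the analysis of red clusters. No percolation theory is needed, and the explicit threshold on the density of red sites improves.

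\medskip\noindent{\it MSC 2020:} 60G50, 60J10, 60K37\\
{\it Keywords:} random walk, random environment, asymptotic velocity, Green's function, rare anomalies
\end{abstract}

\section{Introduction}

This paper gives a short proof of Slonim's velocity bounds \cite{Slonim} for random walks in random environments (RWRE) with rare anomalies. The problem goes back to Kalikow's two-vertex model \cite{Kalikow}. There, the sites of $\Z^2$ are colored independently, blue with probability $p$ and red otherwise, and the color of a site determines the law of a step from it. If blue sites push the walk to the right and $p$ is near $1$, one expects the walk to move to the right. The difficulty is that sites which are rare in space might still take up much of the walk's time.

Kalikow's criterion settles the matter when all step probabilities are positive, but the resulting threshold for $p$ tends to $1$ as the smallest red step probability tends to $0$. Slonim \cite[Theorem 3]{Slonim} showed that it is enough to control two of the red step probabilities, in any dimension $d\geq2$. His proof, the only one we know of, couples walks in environments that differ at one site, uses the coupling to dismantle a red cluster site by site, and sums over clusters with a lattice animal bound. Related comparisons of Green's functions were used earlier by Sabot \cite{Sabot} for small perturbations of a homogeneous environment, and by Fribergh \cite{Fribergh} for the biased walk on a percolation cluster of high density.

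We state the theorem in Subsection \ref{subsec:model}. Subsection \ref{subsec:ideas} outlines our argument and says what it borrows. Section \ref{sec:prelim} quotes the law of large numbers for RWRE, our only outside input. Section \ref{sec:criterion} reduces the theorem to an inequality for Green's functions, and Section \ref{sec:main} proves that inequality. Section \ref{sec:remarks} ends with a question.

\subsection{Model and statement of the theorem}\label{subsec:model}

Let $d\geq2$, and let $\Nb$ be the set of the $2d$ unit vectors of $\Z^d$. Fix $\kappa>0$ and two orthogonal vectors $e,f\in\Nb$. Let $\mu_b$ and $\mu_r$ be laws on probability vectors $\xi=(\xi(g))_{g\in\Nb}$ such that
\begin{enumerate}
\item every $\xi$ in the support of $\mu_b$ has $\xi(g)\geq\kappa$ for all $g\in\Nb$;
\item every $\xi$ in the support of $\mu_r$ has $\xi(e)\geq\kappa$ and $\xi(f)\geq\kappa$.
\end{enumerate}
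Let $p\in(0,1)$. Independently of all other sites, a site $x\in\Z^d$ is blue with probability $p$ and red with probability $1-p$, and it receives a vector $\omega^x$ drawn from $\mu_b$ or $\mu_r$ accordingly. Discarding a null set, we assume that each $\omega^x$ lies in the support of the law it was drawn from. We write $\Em$ for expectation over the colors and the environment $\omega=(\omega^x)_{x\in\Z^d}$, and $R_x$ for the event that $x$ is red.

Under the \emph{quenched} law $P_\omega^0$, the walk $(X_n)_{n\geq0}$ is the Markov chain that starts at $0$ and steps from $x$ to $x+g$ with probability $\omega^x(g)$. The \emph{annealed} law is $\Pa^0=\Em[P_\omega^0(\cdot)]$, with expectation $\Ea^0$.

\begin{thm}\label{thm:main}
Let $u\in\R^d$ be a unit vector, and suppose that $\sum_{g\in\Nb}\xi(g)\,g\cdot u\in[v_1,v_2]$ for every $\xi$ in the support of $\mu_b$. Given $\varepsilon>0$, put
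\[
p^*=1-\frac{\kappa^6}{4}\min\left(\varepsilon,\frac13\right).
\]
If $p>p^*$, then $\Pa^0$--almost surely the following limit exists and satisfies
\[
v_1-\varepsilon\leq\lim_{n\to\infty}\frac{X_n\cdot u}{n}\leq v_2+\varepsilon .
\]
\end{thm}

\begin{rem}
This contains \cite[Theorem 3]{Slonim}. It also contains the explicit form given there, in which $\varepsilon<1$ and the threshold is the larger number $1-\kappa^6\varepsilon/(13d)$.
\end{rem}

\begin{exmp}
On $\Z^2$, let the probabilities of stepping right, up, left and down be $(0.3,\,0.25,\,0.2,\,0.25)$ at blue sites and $(t,\,0.25,\,0.5-t,\,0.25)$ at red sites, and let $p=1-10^{-8}$. We may take $\kappa=0.2$ and $\varepsilon=10^{-3}$, so the rightward speed is at least $0.099$ for every $t\in[0,0.5]$. The bound in \cite[Example 1]{Slonim} is $0.095$.
\end{exmp}

\subsection{Ideas of the proof}\label{subsec:ideas}

For $\gamma\in(0,1)$, define the discounted quenched Green's function
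\[
G_\gamma(x)=\sum_{n\geq0}\gamma^nP_\omega^0(X_n=x).
\]
We weight the law of the environment by $G_\gamma(x)$ and show that $x$ is still unlikely to be red. There are two steps. First, as a function of the vector at a single site $y$, the Green's function is given by an explicit fraction. The fraction shows that it is unlikely for $y$ to be red while three particular sites near $y$ are blue. Second, these three sites come after $y$ in a suitable ordering of $\Z^d$. By induction, they are likely to be blue \emph{even given that $y$ is red}, so dropping the requirement that they be blue costs only a factor of $2$.

Several ideas come from \cite{Slonim}: comparing the time spent at a site on the events that it is red and blue, recoloring a site $y$ when blue sites to one side of it provide a five-step detour to its neighbors, and summing over half-spaces to obtain an almost-sure statement. Weighting by the Green's function is Kalikow's idea \cite{Kalikow}, and the discounting follows \cite{Sabot}. The fraction is the standard excursion formula, whose case $x=y$ is used in \cite{Kalikow} and in \cite[Lemma 2]{Slonim}. What we add is the use of this formula for $x\neq y$, which removes the coupling; a detour that needs just three blue sites in every dimension; and the induction, which removes the clusters. The induction is in the spirit of the proof of the Lov\'asz local lemma \cite{EL}.

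\section{Preliminaries}\label{sec:prelim}

Fix a unit vector $u$, and let $A_\pm$ be the event that $X_n\cdot u\to\pm\infty$. As in \cite{Slonim}, the existence of the limit comes from the law of large numbers of Sznitman and Zerner \cite{SZ} and Zerner \cite{Zerner}, together with Kalikow's zero-one law. We use the version due to Holmes and Salisbury, which assumes no ellipticity.

\begin{thm}[{\cite[Theorems 1.3 and 1.4]{HS}}]\label{thm:lln}
For a nearest-neighbor random walk in any i.i.d.\ environment on $\Z^d$, $d\geq2$, we have $\Pa^0(A_+\cup A_-)\in\{0,1\}$, and there are constants $v_+,v_-$ such that
\[
\lim_{n\to\infty}\frac{X_n\cdot u}{n}=v_+\one_{A_+}+v_-\one_{A_-}\qquad\text{$\Pa^0$--a.s.}
\]
\end{thm}

This result gives no information about the values of $v_\pm$ or about which of $A_\pm$ can occur. The limit was recently shown to be deterministic in two-valued environments \cite{HS26}, but for general $\mu_b$ and $\mu_r$ we allow it to be random.

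\section{Using Green's functions to bound the velocity}\label{sec:criterion}

\begin{prop}\label{prop:criterion}
Let $u,v_1,v_2$ be as in Theorem \ref{thm:main}. Suppose $\delta>0$ is such that
\begin{equation}\label{eq:goal}
\Em[G_\gamma(x)\one_{R_x}]\leq\delta\,\Em[G_\gamma(x)]\qquad\text{for all $x\in\Z^d$ and $\gamma\in(0,1)$.}
\end{equation}
Then $v_1-2\delta\leq\lim_{n}X_n\cdot u/n\leq v_2+2\delta$, $\Pa^0$--almost surely.
\end{prop}

\begin{proof}
It suffices to prove the lower bound, since we may replace $u$ by $-u$. Put $c=v_1-2\delta$ and $D(x)=\sum_g\omega^x(g)\,g\cdot u$. Because $D(x)\geq-1$ and $v_1\leq1$, we have $D(x)\geq v_1-2\cdot\one_{R_x}$. Hence \eqref{eq:goal} gives $\Em[G_\gamma(x)(D(x)-c)]\geq0$ for every $x$.

For a set $H\subset\Z^d$, let
\[
Z_n=\sum_{k=0}^{n-1}\one_{\{X_k\in H\}}\big((X_{k+1}-X_k)\cdot u-c\big).
\]
The summands are bounded, so Fubini's theorem and the quenched Markov property give
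\begin{equation}\label{eq:abel}
(1-\gamma)\sum_{n\geq1}\gamma^{n-1}\Ea^0[Z_n]
=\sum_{k\geq0}\gamma^k\,\Ea^0[Z_{k+1}-Z_k]
=\sum_{x\in H}\Em\big[G_\gamma(x)(D(x)-c)\big]\geq0 .
\end{equation}

If $\Pa^0(A_+\cup A_-)=0$, let $A$ be the sure event, $H=\Z^d$ and $v=0$. If $\Pa^0(A_+\cup A_-)=1$, choose either sign and let $A=A_\pm$, $H=\{x:\pm x\cdot u>0\}$ and $v=v_\pm$. In each case, almost surely $\one_{\{X_k\in H\}}=\one_A$ for all large $k$, and so $Z_n/n\to(v-c)\one_A$ by Theorem \ref{thm:lln}. By bounded convergence, $\Ea^0[Z_n]/n\to(v-c)\Pa^0(A)$. A negative limit would make the left side of \eqref{eq:abel} negative for $\gamma$ near $1$. Thus $v\geq c$ whenever $\Pa^0(A)>0$, which is the lower bound.
\end{proof}

\section{Proof of the rare anomaly theorem}\label{sec:main}

It remains to prove \eqref{eq:goal}. Fix $x\in\Z^d$, $\gamma\in(0,1)$ and a finite set $\Lambda\subset\Z^d$, and put $\gamma_z=\gamma\one_{\{z\in\Lambda\}}$. At each visit to a site $z$, the \emph{killed walk} dies with probability $1-\gamma_z$, and otherwise steps according to $\omega^z$. Its expected number of visits to $x$, starting from $0$, is
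\[
W=\sum_{n\geq0}\gamma^nP_\omega^0\big(X_n=x\text{ and }X_0,\dots,X_{n-1}\in\Lambda\big).
\]
Thus $W$ is at most $1/(1-\gamma)$, depends only on the sites in $\Lambda$, and increases to $G_\gamma(x)$ as $\Lambda\uparrow\Z^d$. Define a finite measure on colored environments by $\nu(A)=\Em[W\one_A]$. Finally, let
\[
\Sc=\{f,\ f-e,\ -e\},
\]
and let $B_y$ be the event that the three sites of $y+\Sc$ are blue.

\begin{lem}\label{lem:onesite}
If $y\in\Z^d$ and the event $A$ is determined by the colors of sites other than $y$, then
\[
\nu(A\cap R_y\cap B_y)\leq(1-p)\kappa^{-6}\,\nu(A).
\]
\end{lem}

\begin{proof}
Fix the colors and vectors at all sites other than $y$ in such a way that $A\cap B_y$ holds, and write $W(\xi)$ for the value of $W$ when $\omega^y=\xi$. For the killed walk started at $z$, let $\varphi(z)$ be the probability that it never visits $y$, and let $\psi(z)$ be its expected number of visits to $x$ strictly before any visit to $y$. Neither function depends on $\xi$, and both vanish at $y$. Put
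\[
\alpha(\xi)=\one_{\{x=y\}}+\gamma_y\sum_g\xi(g)\psi(y+g),
\qquad
\beta(\xi)=1-\gamma_y+\gamma_y\sum_g\xi(g)\varphi(y+g)>0 .
\]
Started at $y$, the killed walk visits $x$ on average $\alpha(\xi)$ times before it dies or returns to $y$, and it returns with probability $1-\beta(\xi)$. The strong Markov property therefore gives
\begin{equation}\label{eq:fraction}
W(\xi)=\psi(0)+(1-\varphi(0))\,\frac{\alpha(\xi)}{\beta(\xi)} .
\end{equation}

Let $\xi_r$ and $\xi_b$ lie in the supports of $\mu_r$ and $\mu_b$. Since $\xi_r(g)\leq1\leq\kappa^{-1}\xi_b(g)$ for all $g$, we have $\alpha(\xi_r)\leq\kappa^{-1}\alpha(\xi_b)$.

To compare the denominators, note that for $z\neq y$, since $\varphi\leq1$,
\[
\varphi(z)=1-\gamma_z+\gamma_z\sum_g\omega^z(g)\varphi(z+g)\geq\sum_g\omega^z(g)\varphi(z+g).
\]
For $g\in\Nb\setminus\{e\}$, apply this along the path
\begin{equation}\label{eq:path}
y+f\ \to\ y+f-e\ \to\ y-e\ \to\ y-e+g\ \to\ y+g ,
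\end{equation}
which avoids $y$ (see Figure \ref{fig:detour}). The first three steps leave blue sites and the last is in direction $e$, so each has probability at least $\kappa$ in $\omega$. Hence $\varphi(y+f)\geq\kappa^4\varphi(y+g)$ for all $g\neq e$, and
\[
\sum_g\xi_r(g)\varphi(y+g)\geq\kappa\max\{\varphi(y+e),\varphi(y+f)\}\geq\kappa^5\max_g\varphi(y+g).
\]
It follows that $\beta(\xi_r)\geq\kappa^5\beta(\xi_b)$.

Now \eqref{eq:fraction} yields $W(\xi_r)\leq\kappa^{-6}W(\xi_b)$, so $\int W\,d\mu_r\leq\kappa^{-6}\int W\,d\mu_b$. As $\kappa\leq1$, this implies
\[
(1-p)\int W\,d\mu_r\leq(1-p)\kappa^{-6}\left(p\int W\,d\mu_b+(1-p)\int W\,d\mu_r\right).
\]
Integrating over the sites other than $y$ gives $\nu(A\cap R_y\cap B_y)\leq(1-p)\kappa^{-6}\nu(A\cap B_y)$.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.3,site/.style={circle,draw,inner sep=3pt}]
\node[site,fill=red!60,label=below:{$y$}] (y) at (0,0) {};
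\node[site,label=right:{$y+e$}] (s) at (1,0) {};
\node[site,fill=blue!50,label=right:{$y+f$}] (a) at (0,1) {};
\node[site,fill=blue!50,label=left:{$y+f-e$}] (b) at (-1,1) {};
\node[site,fill=blue!50,label=left:{$y-e$}] (c) at (-1,0) {};
\node[site,label=left:{$y-e+g$}] (d) at (-1,-1) {};
\node[site,label=right:{$y+g$}] (t) at (0,-1) {};
\draw[->,thick] (y)--(s);
\draw[->,thick] (y)--(a);
\draw[->,thick] (a)--(b);
\draw[->,thick] (b)--(c);
\draw[->,thick] (c)--(d);
\draw[->,thick] (d)--(t);
\end{tikzpicture}
\caption{The detour from $y$ to $y+g$, drawn for $g=-f$. Unfilled sites may have either color.}
\label{fig:detour}
\end{figure}

The next step removes the event $B_y$.

\begin{prop}\label{prop:main}
If $0<\delta\leq\frac16$ and $1-p\leq\frac12\kappa^6\delta$, then \eqref{eq:goal} holds.
\end{prop}

\begin{proof}
Call the integer $z\cdot(f-e)$ the \emph{level} of a site $z$. The points of $\Sc$ have levels $1$, $2$ and $1$, so every site of $y+\Sc$ has a higher level than $y$. We claim that for every site $y$, and every event $A$ determined by the colors of sites of strictly lower level than $y$,
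\begin{equation}\label{eq:induction}
\nu(A\cap R_y)\leq\delta\,\nu(A).
\end{equation}

We use downward induction on the level of $y$. If it exceeds the level of every site in $\Lambda$, then $R_y$ is independent of $W\one_A$, and $\nu(A\cap R_y)=(1-p)\nu(A)\leq\delta\nu(A)$.

Now assume the claim at all levels above that of $y$. It then applies to each site $z\in y+\Sc$, with $A\cap R_y$ in place of $A$. Together with Lemma \ref{lem:onesite}, this gives
\[
\nu(A\cap R_y)\leq\nu(A\cap R_y\cap B_y)+\sum_{z\in y+\Sc}\nu(A\cap R_y\cap R_z)
\leq\frac\delta2\,\nu(A)+3\delta\,\nu(A\cap R_y).
\]
Since $3\delta\leq\frac12$ and $\nu$ is finite, \eqref{eq:induction} follows.

Taking $y=x$ and $A$ the sure event, we get $\Em[W\one_{R_x}]\leq\delta\,\Em[W]$. Letting $\Lambda\uparrow\Z^d$ gives \eqref{eq:goal} by monotone convergence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The limit exists by Theorem \ref{thm:lln}. Put $\delta=\frac12\min(\varepsilon,\frac13)$. Then $\delta\leq\frac16$, $2\delta\leq\varepsilon$ and $1-p<1-p^*=\frac12\kappa^6\delta$, so Propositions \ref{prop:main} and \ref{prop:criterion} give the bounds.
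\end{proof}

\section{Concluding remarks and a further question}\label{sec:remarks}

The coupling in \cite{Slonim} compares local times up to any fixed time. We have compared only discounted local times, which is all that Theorem \ref{thm:main} requires.

In \cite[Section 7]{Slonim}, Slonim asks how far the ellipticity assumption on red sites can be weakened. Our proof uses it only to bound $\beta(\xi_r)$ from below, and the direction $f$ serves only to step from $y$ onto the path \eqref{eq:path}. This suggests the following case of his question.

\begin{question}
Does Theorem \ref{thm:main} hold, with some $p^*<1$ depending only on $\varepsilon$, $\kappa$ and $d$, if red sites are only required to satisfy $\xi(e)\geq\kappa$ for one fixed direction $e$?
\end{question}

\end{document}
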